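\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sweep}{\mathsf{sweep}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lf}{{\circ}}
\newcommand{\eps}{\varepsilon}

\title{A Zeta Map for Trees}
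\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of a plane tree real weights of either sign, list the vertices by level, and record for each vertex only the weights of the edges to its children. We prove that this is a bijection from trees to cyclic words. For forests with colored vertices, the rotations of a tuple of words that come from forests are in bijection with a sandpile group. With zero weights these statements give the classical cycle lemmas. Without branching they give the bijectivity of the sweep map on words and of the zeta map on rational parking functions. A forest is recovered from the fixed point of an action of its word. Without branching, parking inequalities decide whether this fixed point exists; with branching, the question is equivalent to solving mean payoff games.
\end{abstract}

\maketitle

\section{Introduction}

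\subsection{Trees and Words}
\emph{Weights in this paper are real numbers of either sign.} A \defn{letter} is a finite sequence $(a_1,\ldots,a_d)$ of weights. Its $d$ entries are its \defn{slots}, and we write $\lf$ for the letter with no slots. A \defn{tree} is a rooted plane tree in which every vertex with $d$ children carries a letter with $d$ slots. The root has \defn{level} $0$. If a vertex of level $\ell$ carries $(a_1,\ldots,a_d)$, then its $i$th child has level $\ell+a_i$.

The \defn{sweep} of a tree lists the letters of its vertices by increasing level. Ties are broken in \defn{breadth-first order}: by depth, and then from left to right. Figure~\ref{fig:trees} shows the four trees on the letters $A=(-3,2)$, $B=(-1,4)$, and three copies of $\lf$.

\begin{figure}[htb]
\centering
$\begin{array}{c|c|c}
\text{tree} & \text{levels} & \text{sweep}\\ \hline
B(A(\lf,\lf),\lf) & -4,-1,0,1,4 & \lf AB\lf\lf\\
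A(\lf,B(\lf,\lf)) & -3,0,1,2,6 & \lf A\lf B\lf\\
B(\lf,A(\lf,\lf)) & -1,0,1,4,6 & \lf B\lf A\lf\\
A(B(\lf,\lf),\lf) & -4,-3,0,1,2 & \lf BA\lf\lf
\end{array}$
\caption{Four trees and their sweeps. Reading cyclically from $A$ to $B$, one passes $0$, $1$, $2$, and $3$ copies of $\lf$, so each cyclic word occurs once.}
\label{fig:trees}
\end{figure}

Two extreme cases are well known. If all weights are zero, the sweep is the \defn{breadth-first code} of the tree. By the cycle lemma of Dvoretzky and Motzkin~\cite{DM}, a word with $n$ letters and $n-1$ slots has exactly one rotation that is such a code. If no vertex has two children, we obtain the sweep map of Armstrong, Loehr, and Warrington~\cite{ALW}, which generalizes the zeta map of $q,t$-Catalan combinatorics. They conjectured that it is a bijection, and Thomas and Williams proved this~\cite{TW}.

\subsection{A Cycle Lemma for the Sweep Map}
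In general a vertex may be listed before its parent, and the sweep records neither the levels nor the position of the root. Our main result says that the sweep nevertheless determines the tree, even when it is known only up to rotation.

\begin{theorem}\label{thm:one}
Let $U$ be a word with $n$ letters and $n-1$ slots, with arbitrary real weights. Exactly one of the $n$ rotations of $U$ is the sweep of a tree, and this tree is unique.
\end{theorem}

Let $\zeta(T)$ be the tree whose breadth-first code is a rotation of $\sweep(T)$. By Theorem~\ref{thm:one}, this \defn{zeta map} permutes the trees on any given multiset of letters.

One consequence concerns a branching random walk on $\RR$ conditioned on its total size. Its broods, listed by the position of the parent, are a rotation of independent broods conditioned only on the total number of children. This holds for every displacement law (Corollary~\ref{cor:brw}).

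\subsection{Colors and the Sandpile Group}
The zeta map of Gorsky, Mazin, and Vazirani on rational parking functions~\cite{GMV} sorts several lists at once. To include it, we give each letter and each slot one of $r$ colors, and require each vertex to have the color of the slot it fills. We also allow several roots. The sweep of such a \defn{forest} is a tuple of $r$ words, one for each color.

Fix the multiset of letters, with $n_c\geq1$ letters of color $c$, and fix the colors and levels of the roots. Let $M_{cb}$ be the number of slots of color $c$ in letters of color $b$. The \defn{Laplacian} is $\Delta=\operatorname{diag}(n_1,\ldots,n_r)-M$, and the \defn{sandpile group} is $\ZZ^r/\Delta\ZZ^r$.

Given a tuple of words $U$, let $U\cdot k$ be the result of moving the first $k_c$ letters of the $c$th word to its end. The \defn{surplus} $s_U(k)\in\ZZ^r$ records, for each color, the number of slots moved minus the number of letters moved. Precise definitions are in Section~\ref{sec:words}.

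\begin{theorem}\label{thm:colors}
Suppose that $\det\Delta\neq0$. Then the sweep map on forests is injective. For every tuple of words $U$ on the given letters, the surplus is a bijection
\[
s_U:\Big\{k\in\prod_{c=1}^r\ZZ/n_c\ZZ \;:\; U\cdot k\text{ is a sweep}\Big\}\longrightarrow \ZZ^r/\Delta\ZZ^r .
\]
\end{theorem}

The hypothesis says only that at least one forest exists (Lemma~\ref{lem:count}). For zero weights, the fact that $\det\Delta$ rotations are sweeps is the multivariate cycle lemma~\cite{BS,CL}.

\subsection{Fixed Points and Parking Conditions}
McCammond, Thomas, and Williams let words act on a Weyl chamber by adding to coordinates and sorting. They proved that the words with a fixed point are the rational parking words, and deduced that the zeta map of~\cite{GMV} is invertible~\cite{MTW}. Following their idea, we define an action of a tuple of words $U$ in Section~\ref{sec:action}.

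A \defn{prefix} of $U$ is a choice of an initial segment of each word, and a \defn{suffix} is a choice of final segments. A multiset of letters is \defn{closed} if it has as many slots as letters of each color. Its \defn{weight} is the sum of the weights of its slots.

\begin{theorem}\label{thm:fixed}
Suppose that $\det\Delta\neq0$.
\begin{enumerate}
\item $U$ is a sweep if and only if its action has a fixed point. This fixed point is then unique, and every orbit converges to it.
\item Suppose that no letter has more than one slot. Then $U$ is a sweep if and only if every closed prefix has nonnegative weight and every nonempty closed suffix has negative weight.
\end{enumerate}
\end{theorem}

The inequalities in (2) specialize to those defining rational parking words. For breadth-first codes, too, partial sums identify the correct rotation. Once branching and negative weights occur together, the corresponding test is as hard as solving an arbitrary mean payoff game.

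\begin{theorem}\label{thm:games}
For one color and integer weights written in binary, the following problems are equivalent under polynomial-time Turing reductions:
\begin{itemize}
\item deciding whether a word is the sweep of a tree;
\item computing $\zeta^{-1}$;
\item deciding the winner of a mean payoff game.
\end{itemize}
The first problem is $\mathsf P$-hard even for weights written in unary.
\end{theorem}

Our proof of Theorem~\ref{thm:one} therefore does not locate the correct rotation. It shows that there cannot be two of them, and then counts.

\subsection{Outline of the Paper}
Section~\ref{sec:words} defines forests, rotations, and the action, and identifies fixed points with forests. Section~\ref{sec:cycle} proves Theorems~\ref{thm:one}, \ref{thm:colors}, and~\ref{thm:fixed}(1) using a maximum principle for periodic configurations. In Section~\ref{sec:zeta} we review earlier work, prove Theorem~\ref{thm:fixed}(2), recover the known sweep and zeta bijections, and treat branching random walks. Section~\ref{sec:games} proves Theorem~\ref{thm:games}.

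\section{Words and Actions}\label{sec:words}

\subsection{Forests}
\emph{From now on there are $r\geq1$ colors.} A \defn{slot} $e$ has a color and a weight $a(e)\in\RR$. A \defn{letter} has a color and a finite sequence of slots. Different letters are allowed to have the same color and slots.

\begin{definition}
A \defn{content} is a multiset of $n$ letters, of which $n_c\geq1$ have color $c$, together with a sequence of \defn{initial slots}. We require that there be exactly $n_c$ slots of color $c$ in total, counting the initial ones.

A \defn{forest} with this content is a plane forest whose vertices carry the given letters. The roots fill the initial slots from left to right, and the children of a vertex fill the slots of its letter from left to right. The letter of each vertex must have the color of the slot that the vertex fills.
\end{definition}

The \defn{level} of a vertex is the total weight of the slots filled by it and by its ancestors. Roots have depth $0$. The \defn{sweep} of a forest is the tuple $U=(u^1,\ldots,u^r)$, where $u^c=u^c_1\cdots u^c_{n_c}$ lists the letters of color $c$ by increasing level, with ties in breadth-first order. We call the pairs $(c,j)$ the \defn{positions} of $U$.

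\emph{Fix a content.} Write $\FF$ for its set of forests, and $\WW$ for the set of all tuples of words obtained by ordering the letters of each color. The trees of the introduction are the case of one color and one initial slot, of weight $0$.

\subsection{Rotations}
Let $U\in\WW$, and extend each word periodically, so that $u^c_j$ is defined for all $j\in\ZZ$. For $k\in\ZZ^r$, the \defn{rotation} $U\cdot k\in\WW$ has the letter $u^c_{j+k_c}$ in position $(c,j)$. Define $h_{cb}:\ZZ\to\ZZ$ by requiring that $h_{cb}(0)=0$ and that $h_{cb}(j)-h_{cb}(j-1)$ be the number of slots of color $c$ in $u^b_j$. The \defn{surplus} is
\[
s_U(k)_c:=\sum_{b=1}^r h_{cb}(k_b)-k_c .
\]
Writing $\mathbf e_b$ for a standard basis vector, we have
\begin{equation}\label{eq:cocycle}
s_U(k+l)=s_U(k)+s_{U\cdot k}(l)
\quad\text{and}\quad
s_U(k+n_b\mathbf e_b)=s_U(k)-\Delta\mathbf e_b .
\end{equation}
In particular, $s_U$ induces a map $\prod_c\ZZ/n_c\ZZ\to\ZZ^r/\Delta\ZZ^r$.

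\subsection{Heights}
A small perturbation of the weights takes care of most ties. The content has $n$ slots, where we distinguish the slots of different copies of a letter. Write $a(S)$ for the total weight of a set $S$ of slots. Fix $\eps>0$ such that $n\eps$ is smaller than every nonzero number of the form $|a(S)-a(S')|$.

For a slot $e$ of a letter, put $\tilde a(e):=a(e)+\eps$. The \defn{height} of a vertex is its level plus $\eps$ times its depth. The next lemma is immediate from the choice of~$\eps$.

\begin{lemma}\label{lem:eps}\leavevmode
\begin{enumerate}
\item Let $S$ be a nonempty set of slots of letters. Then $\tilde a(S)>0$ if $a(S)\geq0$, and $\tilde a(S)<0$ if $a(S)<0$. In particular, $\tilde a(S)\neq0$.
\item Comparing two vertices by height is the same as comparing them by level and then by depth, even if they lie in different forests of $\FF$. In particular, vertices of equal height have equal depth.
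\end{enumerate}
\end{lemma}

\subsection{Actions of Words}\label{sec:action}
Let $V$ be the set of real arrays $x=(x^c_j)$ indexed by positions, with $x^c_1\leq\cdots\leq x^c_{n_c}$ for every $c$. We order $V$ coordinatewise.

\begin{definition}
Let $U\in\WW$ and $x\in V$. The \defn{value} of a slot $e$ of the letter $u^b_j$ is $x(e):=x^b_j+\tilde a(e)$. The value of an initial slot is its weight. The \defn{action} of $U$ sends $x$ to the point $U(x)\in V$ whose $c$th row is the sorted list of values of the slots of color $c$.
\end{definition}

\begin{example}
Let $U=\lf A\lf B\lf$, as in Figure~\ref{fig:trees}. Suppressing $\eps$, the point $U(x)$ is the sorted list of $0$, $x_2-3$, $x_2+2$, $x_4-1$, and $x_4+4$. The orbit of the origin is
\[
(-3,-1,0,2,4)\mapsto(-4,0,1,1,6)\mapsto(-3,0,0,2,5)\mapsto(-3,0,1,2,6).
\]
The last point is fixed, and it lists the levels of the tree with sweep $U$.
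\end{example}

\begin{proposition}\label{prop:fix}
Let $U\in\WW$. Sending a forest to the array of its heights is a bijection from the forests with sweep $U$ to the fixed points of $U$.
\end{proposition}

\begin{proof}
In a forest with sweep $U$, identify the vertices with the positions of $U$. Their heights form a point of $V$ by Lemma~\ref{lem:eps}(2). This point is fixed, because the value of a slot is the height of the vertex that fills it.

Conversely, let $x$ be a fixed point. We can then match the positions with the slots so that $(c,j)$ receives a slot of color $c$ and value $x^c_j$. Call the position owning that slot, if there is one, the parent of $(c,j)$. A cycle of parents would give a nonempty set of slots with $\tilde a(S)=0$. Hence every such matching is a forest with heights $x$. By Lemma~\ref{lem:eps}(2), the depth of a position is determined by its height and does not depend on the matching.

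The forests with sweep $U$ and heights $x$ correspond to those matchings in which positions of equal color and height appear from left to right by increasing $j$. There is exactly one of these, constructed by induction on depth. Indeed, once the positions of depth less than $d$ have been placed, the slots to be filled at depth $d$ are ordered from left to right. Those of color $c$ and value $z$ must be matched, in this order, with the positions of color $c$ and height $z$.
\end{proof}

\section{A Cycle Lemma for Forests}\label{sec:cycle}

Theorem~\ref{thm:colors} follows from two facts:
\begin{itemize}
\item Lemma~\ref{lem:key}: a nonzero rotation of surplus zero never takes a sweep to a sweep, and a sweep determines its forest.
\item Lemma~\ref{lem:count}: there are enough forests to attain the resulting bound.
\end{itemize}

\subsection{Rotations of surplus zero}
We repeat the heights of two forests periodically along the line, and slide one configuration until it touches the other. The surplus condition is what makes the two indexings agree.

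\begin{lemma}\label{lem:key}
Let $F,F'\in\FF$ have sweeps $U$ and $U\cdot k$, where $k\in\ZZ^r$ and $s_U(k)=0$. Then $k=0$ and $F=F'$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the arrays of heights of $F$ and $F'$. Choose $L$ so that all these heights lie in $(-L/2,L/2)$, and call the intervals $(qL-L/2,qL+L/2)$, for $q\in\ZZ$, the \defn{sheets}. Extend $x$ to all $j\in\ZZ$ by
\[
x^c_{j+qn_c}=x^c_j+qL,
\]
and extend $x'$ in the same way. Put $y^c_j:=(x')^c_{j-k_c}$. Both $x^c_j$ and $y^c_j$ weakly increase with $j$, and in both arrays the position $(c,j)$ carries the letter $u^c_j$.

Let $E_c$ consist of the slots of color $c$ in all the letters $u^b_j$ with $j\in\ZZ$, together with one copy of each initial slot of color $c$ for each $q\in\ZZ$. A slot $e$ of $u^b_j$ has the values
\[
x(e)=x^b_j+\tilde a(e)\quad\text{and}\quad y(e)=y^b_j+\tilde a(e).
\]
The $q$th copy of an initial slot has $x(e)=y(e)=qL+a(e)$. Since $x$ and $x'$ come from forests, we have equalities of multisets
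\begin{equation}\label{eq:multiset}
\{x(e):e\in E_c\}=\{x^c_j:j\in\ZZ\},\qquad \{y(e):e\in E_c\}=\{y^c_j:j\in\ZZ\}.
\end{equation}
Moreover, for a slot $e$ of $u^b_j$, the value $x(e)$ lies in the same sheet as $x^b_j$, and $y(e)$ lies in the same sheet as $y^b_j$.

\medskip
We first compare the two indexings. Let $E_c^0\subset E_c$ consist of the slots in positions with $j\leq0$ and the initial slots with $q<0$. If $P\subseteq E_c$ differs from $E^0_c$ by a finite set, define
\[
\|P\|:=|P\setminus E_c^0|-|E_c^0\setminus P|.
\]
Note that $P\subseteq Q$ implies $\|P\|\leq\|Q\|$. We claim that for every half-line $I$ of the form $(-\infty,z)$ or $(-\infty,z]$,
\begin{equation}\label{eq:index}
\begin{split}
\|\{e\in E_c:x(e)\in I\}\|&=\max\{j:x^c_j\in I\},\\
\|\{e\in E_c:y(e)\in I\}\|&=\max\{j:y^c_j\in I\}.
\end{split}
\end{equation}
By~\eqref{eq:multiset}, the two sides of each equation change by the same amount when $I$ changes. It therefore suffices to check $I=(-\infty,-L/2)$. Both sides of the first equation are then $0$. In the second, the right side is $k_c$. The set on the left consists of the slots in positions $(b,j)$ with $j\leq k_b$ and the initial slots with $q<0$. So the left side is $\sum_bh_{cb}(k_b)$, which equals $k_c$ because $s_U(k)=0$. This proves~\eqref{eq:index}.

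\medskip
The differences $x^c_j-y^c_j$ are periodic in $j$, so they have a maximum $t$ over all positions. Call a position \defn{tight} if it attains this maximum, and suppose that $t>0$. Then $x(e)\leq y(e)+t$ for every slot, and equality holds only for slots in tight positions. In particular, equality fails for initial slots.

Let $(c,j)$ be tight and put $z=x^c_j=y^c_j+t$. By~\eqref{eq:index},
\[
\|\{e\in E_c:y(e)\leq z-t\}\|\;\geq\; j\;>\;\|\{e\in E_c:x(e)<z\}\|.
\]
Some slot $e$ therefore lies in the first set and not in the second, and it satisfies
\[
z\leq x(e)\leq y(e)+t\leq z.
\]
Thus $e$ belongs to a tight position $(b,i)$, and $x^b_i+\tilde a(e)=x^c_j$.

Repeating this step gives an infinite sequence of tight positions whose $x$-coordinates lie in a single sheet. The positions in a sheet carry exactly one copy of the letters of the content. The sequence therefore contains a simple cycle, and the slots used along this cycle form a nonempty set $S$ of slots of the content with $\tilde a(S)=0$. This contradicts Lemma~\ref{lem:eps}(1).

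Hence $x\leq y$. The same argument with $x$ and $y$ exchanged gives $y\leq x$. It follows that
\[
k_c=\max\{j:y^c_j<-L/2\}=\max\{j:x^c_j<-L/2\}=0.
\]
So $F$ and $F'$ have the same sweep and the same heights, and $F=F'$ by Proposition~\ref{prop:fix}.
\end{proof}

\subsection{Counting forests}
The following count does not involve the weights, and it is known~\cite{BS,CL}. We include a short proof in the style of the matrix-tree theorem.

\begin{lemma}\label{lem:count}
We have $|\FF|\cdot n_1\cdots n_r=|\WW|\cdot\det\Delta$.
\end{lemma}

\begin{proof}
Making the copies of each letter distinguishable multiplies $|\FF|$ and $|\WW|$ by the same factor, so assume that the letters are distinct. Independently for each color, choose a uniformly random bijection from its letters to its slots. There are $\prod_c n_c!=|\WW|$ outcomes, and the forests are the outcomes with no cycle.

Let $P_{\sigma\tau}$ be $1$ if the letter $\sigma$ receives a slot of the letter $\tau$, and $0$ otherwise. If there is no cycle, then $P$ is nilpotent and $\det(I-P)=1$. If there is a cycle, then the corresponding rows of $I-P$ sum to zero. Hence
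\[
\frac{|\FF|}{|\WW|}=\EE\det(I-P)=\sum_S(-1)^{|S|}\,\EE\det P_{SS},
\]
where $S$ runs over sets of letters.

We claim that $\EE\det P_{SS}=\det(\EE P)_{SS}$. If the letters of $S$ have distinct colors, this holds because the rows are independent. If two have the same color, both sides vanish: exchanging their slots negates $\det P_{SS}$, and their rows in $\EE P$ are equal. So $|\FF|/|\WW|=\det(I-\EE P)$.

Finally, $\EE P=BC$, where $B_{\sigma c}$ is $1/n_c$ if $\sigma$ has color $c$ and is $0$ otherwise, and $C_{c\tau}$ is the number of slots of color $c$ in $\tau$. Since $(CB)_{cb}=M_{cb}/n_b$, we obtain $\det(I-BC)=\det(I-CB)=\det\Delta/(n_1\cdots n_r)$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorems~\ref{thm:colors} and~\ref{thm:one}]
The sweep map is injective by Lemma~\ref{lem:key} with $k=0$.

Suppose that $U\cdot k$ and $U\cdot l$ are sweeps and that $s_U(k)\equiv s_U(l)$ modulo $\Delta\ZZ^r$. By~\eqref{eq:cocycle}, we may change each $l_c$ by a multiple of $n_c$ so that $s_U(l)=s_U(k)$. Then $s_{U\cdot k}(l-k)=0$, so $l=k$ by Lemma~\ref{lem:key}. The map $s_U$ in Theorem~\ref{thm:colors} is therefore injective, and its domain has at most $|\det\Delta|$ elements.

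Summed over all $U\in\WW$, the sizes of these domains total $|\FF|\cdot n_1\cdots n_r$. This equals $|\WW|\cdot\det\Delta$ by Lemma~\ref{lem:count}. So every domain has exactly $|\det\Delta|$ elements, which proves Theorem~\ref{thm:colors}. For one color and one initial slot we have $\Delta=(1)$, and this is Theorem~\ref{thm:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(1)]
By Proposition~\ref{prop:fix} and the injectivity of the sweep map, a sweep has exactly one fixed point $x^*$ and other tuples have none.

The action is continuous and order-preserving. For $t\geq0$ it satisfies $U(x+t\one)\leq U(x)+t\one$ and $U(x-t\one)\geq U(x)-t\one$. Hence the orbit of $x^*+t\one$ decreases and stays above $x^*$, while the orbit of $x^*-t\one$ increases and stays below $x^*$. Both converge to fixed points, and so to $x^*$. Any orbit lies between two such orbits.
\end{proof}

\begin{corollary}\label{cor:compare}
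If $U$ has the fixed point $x^*$ and $x\leq U(x)$, then $x\leq x^*$.
\end{corollary}

\begin{proof}
The orbit of $x$ increases to $x^*$.
\end{proof}

\section{The Zeta Map}\label{sec:zeta}

\subsection{Context and History}
Figure~\ref{fig:history} lists the closest earlier results. Those with zero weights list each vertex after its parent. Those with weights of both signs concern paths.

\begin{figure}[htb]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Result & Shape & Weights & Colors\\ \hline\hline
Cycle lemma~\cite{DM} & forests & zero & one\\ \hline
BEST theorem~\cite{BEST} & paths & zero & several\\ \hline
Multivariate cycle lemma~\cite{BS,CL} & forests & zero & several\\ \hline
Sweep map~\cite{ALW,TW} & paths & integers & one\\ \hline
Rational zeta map~\cite{GMV,MTW} & paths & $m-1$ and $-1$ & several\\ \hline
Theorem~\ref{thm:colors} & forests & real & several\\ \hline
\end{tabular}
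\caption{Earlier cycle lemmas and sweep maps.}
\label{fig:history}
\end{figure}

Thomas and Williams~\cite{TW} invert the sweep map by adjusting a guess for the levels until it is consistent. Garsia and Xin~\cite{GX} gave a version of this algorithm for rational Dyck paths, and Wang, Xin, and Zhang~\cite{WXZ} treated other rules for ties. Sorting the steps of a walk by level is known to probabilists as the quantile transform~\cite{AFP}. For trees, Bousquet-M\'elou and Chapuy~\cite{BMC} counted embedded trees with a given number of vertices on each level, for integer weights at most $1$. Sorting the vertices of a tree lexicographically by their paths to the root gives an invertible code used in data compression~\cite{XBW}. We know of no earlier bijectivity result for sorting by level that allows both branching and arbitrary weights.

We do not treat the modular sweep map of~\cite{TW} or the rules of~\cite{WXZ}. We also prove nothing about $q,t$-symmetry, for which bijections on Dyck paths have recently appeared~\cite{BHLY,Haw}.

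\subsection{Forests without branching}
\emph{In this subsection no letter has more than one slot.} Every letter of a closed multiset then has exactly one slot.

\begin{lemma}\label{lem:wrap}
Let $k\in\ZZ^r_{\geq0}$. If the letters $u^c_j$ with $1\leq j\leq k_c$ form a closed multiset, then it is a disjoint union of closed prefixes of $U$. The same holds for the letters with $-k_c<j\leq0$ and suffixes.
\end{lemma}

\begin{proof}
Put $l_c=\min(k_c,n_c)$. If $l_c=k_c$, then $s_U(l)_c\leq s_U(k)_c=0$. If $l_c=n_c$, then $s_U(l)_c\leq0$ because there are only $n_c$ slots of color $c$. The entries of $s_U(l)$ sum to zero, since each letter involved has one slot. So $l$ defines a closed prefix. By periodicity, the remaining letters are those defined by $k-l$, and we conclude by induction. For suffixes, reverse the words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(2)]
Let $U$ be a sweep with heights $x$, and take a closed prefix with $k_c$ letters of color $c$. Let $S$ be its set of slots. Those of color $c$ are filled by $k_c$ distinct vertices, so their values sum to at least $x^c_1+\cdots+x^c_{k_c}$. Summing over $c$ and cancelling the heights gives $\tilde a(S)\geq0$. For a closed suffix we similarly obtain $\tilde a(S)\leq0$. Lemma~\ref{lem:eps}(1) now gives the stated inequalities.

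Conversely, let $U$ satisfy the inequalities. By Theorem~\ref{thm:colors} and~\eqref{eq:cocycle}, there is a $k\in\ZZ^r$ with $s_U(k)=0$ such that $U'=U\cdot k$ is a sweep. Then $U'$ also satisfies the inequalities.

Put $k^+_c=\max(k_c,0)$. We have $s_U(k^+)_c\geq s_U(k)_c=0$ if $k_c>0$, and clearly $s_U(k^+)_c\geq0$ otherwise. These entries sum to at most zero, so they all vanish. The letters $u^c_j$ with $1\leq j\leq k_c^+$ thus form a closed multiset. By Lemma~\ref{lem:wrap}, it is both a union of closed prefixes of $U$ and a union of closed suffixes of $U'$. If it were nonempty, its weight would be both nonnegative and negative. So $k\leq0$. Exchanging $U$ and $U'$ gives $k\geq0$, and hence $U=U'$.
\end{proof}

\begin{remark}
With one initial slot, view the colors as the vertices of a directed graph and the letters with a slot as its edges. A forest is then an Eulerian trail. For zero weights, Theorem~\ref{thm:fixed}(2) says that orderings of the outgoing edges come from a trail exactly when the last letters contain no cycle. This is the bijection behind the BEST theorem~\cite{BEST}.
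\end{remark}

\subsection{The Sweep Map}
Let $w=w_1\cdots w_N$ be a word in symbols with integer weights, and let $\ell_j$ be the weight of $w_1\cdots w_j$. The sweep map of~\cite{ALW} lists the $w_j$ with $\ell_j=-1,-2,\ldots$ and then those with $\ell_j=\ldots,2,1,0$, breaking ties from right to left.

\begin{corollary}[{\cite{TW}}]
This map permutes the rearrangements of $w$.
\end{corollary}

\begin{proof}
Form the path whose vertices carry $w_N,\ldots,w_1,\lf$, starting from the root. The vertex carrying $w_j$ has level $\ell_N-\ell_j$, and the leaf has level $\ell_N$. The map of~\cite{ALW} reads the sweep of this path cyclically, starting just after $\lf$. Apply Theorem~\ref{thm:one}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:fixed}(2), the number of negative $\ell_j$ equals the first index at which the partial sums of the image of $w$ are minimal. This is the equivalence principle of Sparre Andersen~\cite{SA}.
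\end{remark}

\subsection{Rational Parking Words}
\emph{In this subsection $m$ and $n$ denote coprime positive integers.} A word $p_0\cdots p_{n-1}$ on $\{0,\ldots,m-1\}$ is an \defn{$(m,n)$-parking word} if
\begin{equation}\label{eq:park}
m\,|\{t:p_t<i\}|\geq in\qquad\text{for }0<i<m.
\end{equation}
Consider sequences $X_0,\ldots,X_n$ of complete sets of residues modulo $m$, taken up to a common translation, in which $X_n=X_0+n$ and $X_{t+1}$ arises from $X_t$ by adding $m$ to one element. These are the $(m,n)$-filter tuples of~\cite{MTW}, up to equivalence. Let $p_t$ be the number of elements of $X_t$ below the one that moves. The invertibility of the zeta map of~\cite{GMV} amounts to the following statement.

\begin{corollary}[{\cite{MTW}}]
The map $(X_0,\ldots,X_n)\mapsto p_0\cdots p_{n-1}$ is a bijection onto the $(m,n)$-parking words.
\end{corollary}

\begin{proof}
Use the colors $t\in\ZZ/n\ZZ$. Take $m$ letters of color $t$, each with one slot of color $t+1$: one \emph{jump} of weight $m-1$, and $m-1$ equal letters of weight $-1$. These describe the moves from $X_t-t$ to $X_{t+1}-(t+1)$.

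A full round of the colors changes a level by $-n$ modulo $m$. By coprimality, the $mn$ moves of a sequence therefore form a single cycle. Conversely, a cyclic arrangement of the letters that respects colors has total weight zero and visits each color once in each residue class, so it defines a sequence.

Cut the cycle by making the slot of the jump of color $0$ initial, so that this jump becomes a leaf. The sequences are now the forests of a content with $\det\Delta=m^{n-1}$, and the sweep records the numbers $p_t$.

A closed prefix avoids the leaf and has the same length $i\leq p_0$ in every color. Its weight is $m|\{t:p_t<i\}|-in$. A nonempty closed suffix has length $m-i$ in every color, where $p_0<i<m$, and its weight is $in-m|\{t:p_t<i\}|$. Equality in~\eqref{eq:park} is impossible, so the conditions of Theorem~\ref{thm:fixed}(2) are exactly~\eqref{eq:park}.
\end{proof}

\subsection{Branching Random Walks}
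\emph{We return to trees with one color.} By Theorem~\ref{thm:one}, a statistic that depends only on the cyclic sequence of numbers of children in the sweep has the same distribution for all weights.

\begin{example}
Fix $\alpha,\beta>0$. Draw a full binary tree with $m$ internal vertices so that left edges move $\alpha$ to the left and right edges move $\beta$ to the right. Read the vertices from left to right, with ties in breadth-first order. The first and last vertices read are leaves. So the trees whose internal vertices form $j$ runs correspond to the cyclic words with $m$ internal vertices in $j$ runs and $m+1$ leaves. Their number is the Narayana number $\frac1j\binom{m-1}{j-1}\binom{m}{j-1}$, for all $\alpha$ and $\beta$.
\end{example}

Let $\mu$ be any probability measure on letters. Giving each vertex an independent letter of law $\mu$ defines a \defn{branching random walk}. Let $T_n$ be this tree conditioned to have $n$ vertices, assuming that this event has positive probability.

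\begin{corollary}\label{cor:brw}
A uniformly random rotation of $\sweep(T_n)$ is distributed as a sequence of $n$ independent letters of law $\mu$, conditioned to have $n-1$ slots.
\end{corollary}

\begin{proof}
The breadth-first code of $T_n$ is a sequence of independent letters conditioned to be such a code. By the classical cycle lemma, a uniformly random rotation of it has the stated law. Given its content, $T_n$ is uniform, so $\zeta(T_n)$ has the same law as $T_n$. Finally, $\sweep(T_n)$ is a rotation of the breadth-first code of $\zeta(T_n)$.
\end{proof}

\begin{example}
Direct the edges of $T_n$ away from the root. For an interval of vertices in the sweep order, subtract the number of edges entering it from the number leaving it. Let $D_n$ be the largest absolute value obtained. Up to a bounded error, $D_n$ is the range of the partial sums of $d(v)-1$, where $d(v)$ is the number of children, and rotation changes this range by at most $1$.

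Suppose that the number of children is aperiodic, with mean $1$ and variance $\sigma^2\in(0,\infty)$. By Corollary~\ref{cor:brw} and the convergence of random walk bridges to the Brownian bridge~\cite{Lig}, the ratio $D_n/(\sigma\sqrt n)$ converges in law to the range of a standard Brownian bridge. The displacements need not be symmetric, centered, or integrable.
\end{example}

\section{Mean Payoff Games}\label{sec:games}

\emph{In this section there is one color, one initial slot of weight $0$, and all weights are integers.} We take $\eps=1/(n+1)$.

A \defn{mean payoff game} is a directed graph with integer edge weights and a starting vertex $v_0$, in which each vertex belongs to Max or to Min and has an outgoing edge. The owner of the current vertex chooses the next edge, and Max wins if the lower limit of the average weight is nonnegative. By a theorem of Ehrenfeucht and Mycielski~\cite{EM}, the winner can fix one edge at each of their vertices so that every cycle still reachable from $v_0$ has nonnegative weight (if Max wins) or negative weight (if Min wins). By splitting choices with edges of weight zero and doubling edges, we may assume that every vertex has exactly two outgoing edges.

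The connection between these games and maps built from minima, maxima, and translations is standard; see~\cite{AGG}. What we need to show is that a single sort can simulate any game.

\subsection{From games to words}

\begin{proposition}\label{prop:hard}
From a game with $N$ vertices and weights in $[-W,W]$, one can construct in logarithmic space a word that is a sweep if and only if Min wins. Its weights are bounded by a polynomial in $N$ and $W$.
\end{proposition}

\begin{proof}
Number the vertices $1,\ldots,N$. Put $K=N(W+1)+1$ and $R=2(K+W+1)$, and define letters as follows.
\begin{itemize}
\item For each vertex $v$, the letter $A_0$ has two slots of weight $Rv-K$ and two of weight $Rv+K$.
\item For each edge $v\to u$ of weight $w$, the letter $A_u$ has a slot of weight $R(v-u)+w$.
\item The letter $A_{v_0}$ has one further slot, of weight $-Rv_0$.
\end{itemize}
Let $B_v=\lf\lf\lf A_v\lf\lf$ if $v$ belongs to Max, and $B_v=\lf\lf A_v\lf\lf\lf$ otherwise. The word
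\[
U=\lf A_0B_1\cdots B_N
\]
has $n=6N+2$ letters and $n-1$ slots.

For $y\in\RR^N$, let $f_v(y)$ be the maximum or the minimum, according to the owner of $v$, of $w+y_u$ over the two edges $v\to u$. Writing $\med$ for the median, Brouwer's theorem gives a $y$ with
\[
y_v=\eps+\med(-K,f_v(y),K)\qquad\text{for all }v.
\]

Suppose that Max wins. Let Max follow his fixed edges, and let Min choose edges attaining $f_v(y)$. Each move $v\to u$ made from a vertex with $y_v<K+\eps$ satisfies $y_v\geq\eps+w+y_u$. A cycle of such moves would have negative weight. So the play reaches a vertex with $y_v=K+\eps$ in fewer than $N$ moves, and $y_{v_0}\geq K-NW>0$.

Suppose that Min wins. Let Min follow her fixed edges, and let Max choose edges attaining $f_v(y)$. Each move made from a vertex with $y_v>-K+\eps$ satisfies $y_v\leq\eps+w+y_u$. A simple cycle of such moves would have weight at least $-N\eps>-1$, and hence nonnegative weight. So the play reaches a vertex with $y_v=-K+\eps$ in fewer than $N$ moves, and $y_{v_0}\leq-K+N(W+1)=-1$.

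\medskip
Now place $A_0$ at height $0$ and each $A_v$ at height $Rv+y_v$, and let $z\in V$ be the sorted list of the resulting values. Two of these values are $0$ and $y_{v_0}+\eps$. For each $v$, six more are obtained by adding $Rv+\eps$ to
\[
-K,\quad -K,\quad K,\quad K,\quad w+y_u,\quad w'+y_{u'},
\]
where $v\to u$ and $v\to u'$ are the edges leaving $v$. These groups lie at distance less than $R/2$ from $0,R,\ldots,NR$, so they occur in this order in $z$. The fourth smallest of $-K,-K,K,K,\alpha,\beta$ is $\med(-K,\max(\alpha,\beta),K)$, and the third smallest is $\med(-K,\min(\alpha,\beta),K)$. The coordinate of $z$ in the position of $A_v$ is therefore $Rv+y_v$. The coordinate in the position of $A_0$ is $z_2=\max(0,y_{v_0}+\eps)$.

If Min wins, then $z_2=0$. So $U(z)=z$, and $U$ is a sweep. If Max wins, then $z_1=0<z_2$. For every $t\geq0$, the point $x=(0,t,z_3+t,\ldots,z_n+t)$ then satisfies
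\[
U(x)=(0,z_2+t,z_3+t,\ldots,z_n+t)\geq x.
\]
These points are unbounded, so $U$ has no fixed point by Corollary~\ref{cor:compare}.
\end{proof}

\subsection{From words to games}

\begin{proposition}\label{prop:easy}
Given an oracle for mean payoff games, one can decide in polynomial time whether a word is a sweep, and find its tree if so.
\end{proposition}

\begin{proof}
Multiply all heights and perturbed weights by $n+1$ to make them integers. Compute $U(x)$ from the $n$ slot values by a sorting network with $O(n^2)$ maximum and minimum gates.

For a position $j$ and an integer $\theta$, define a game on the inputs and gates of this network, starting at the $j$th output. Max owns the maximum gates, and Min owns the other vertices. Each gate has edges of weight zero to its two arguments. The input for a slot $e$ of $u_i$ has an edge of weight $\tilde a(e)$ to the $i$th output. The input for the initial slot has a \emph{return edge} of weight $-\theta$ to the $j$th output.

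Suppose that $U$ has a fixed point $x$, and let $\phi(v)$ be the number computed at the vertex $v$ from $x$. If $x_j\geq\theta$, let Max always choose an argument attaining the maximum. Every remaining edge $v\to u$ of weight $w$ has $\phi(v)\leq w+\phi(u)$. All cycles then have nonnegative weight, and Max wins.

If $x_j<\theta$, let Min always choose an argument attaining the minimum. Every remaining edge has $\phi(v)\geq w+\phi(u)$, and the inequality is strict for the return edge. A simple cycle using the return edge thus has negative weight. Any other simple cycle has weight $\tilde a(S)\leq0$ for a nonempty set of slots $S$, and this is negative by Lemma~\ref{lem:eps}(1). So Min wins.

Binary search on $\theta$ therefore finds each $x_j$, since $|x_j|\leq\sum_e|\tilde a(e)|$. For an arbitrary word, run this search and test whether the result is a fixed point. If it is, the proof of Proposition~\ref{prop:fix} constructs the tree.
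\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
Proposition~\ref{prop:hard} reduces games to the recognition of sweeps. Recognition reduces to computing $\zeta^{-1}$: rotate the word to the breadth-first code of a tree $T$, and compare the word with $\sweep(\zeta^{-1}(T))$. Computing $\zeta^{-1}$ reduces to games by applying Proposition~\ref{prop:easy} to each rotation of a breadth-first code.

Finally, evaluating monotone Boolean circuits is $\mathsf P$-complete~\cite{Gol}. Such a circuit is a game in which Max owns the \textsc{or} gates, Min owns the \textsc{and} gates, wires have weight zero, and true and false inputs carry loops of weight $0$ and $-1$. For these games, the weights in Proposition~\ref{prop:hard} are polynomially bounded.
\end{proof}

\end{document}
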